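\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{algorithm}{Algorithm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sign}{\operatorname{sign}}

\title{Finding Hidden Spins in Glauber Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An unknown Ising model of bounded degree evolves under Glauber dynamics, and only $n$ of its spins can be seen. Can the rest of the model be recovered? From independent samples it cannot. Even a restricted Boltzmann machine is not determined by the law of its visible spins, and learning that law is as hard as learning sparse parities with noise. Existing guarantees for learning Ising models from dynamics require every spin to be observed.

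We show that both obstacles disappear when a trajectory is available. Every restricted Boltzmann machine of bounded degree, with couplings bounded away from zero and infinity, can be recovered by watching its visible spins for time $O(\log n)$ and performing $O(n^2\log n)$ operations. The output includes the number of hidden spins, their edges and their parameters. The signs of the couplings, the temperature and the initial state are arbitrary, and the order $\log n$ is optimal. Under an explicit separation condition, the same holds for hidden graphs of any bounded depth. For almost every connected Ising model, the law of the trajectory of a single spin determines the whole model. The proofs extend the discrete-derivative method that Mossel and Sridhar introduced to find super-spreaders in epidemics.
\end{abstract}

\section{Introduction}

Large interacting systems are seldom observed in full. A neural recording covers a small part of a circuit, and a survey reaches a small part of a social network. The unobserved units still act on the observed ones, and a model that ignores them reports interactions that do not exist. The basic model for this situation is the Ising model with hidden spins. Its best-known special case is the \emph{restricted Boltzmann machine} (RBM), in which every edge joins a visible spin to a hidden one.

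When all $n$ spins are visible, an Ising model of bounded degree can be learned from $O(\log n)$ independent samples in nearly quadratic time \cite{Bre15,KM17}. Hidden spins create two obstacles, both exhibited by Bresler, Koehler and Moitra \cite{BKM19}. The first is statistical. Attach two hidden spins to the visible spins $x_1,x_2$, with couplings $(J,J)$ and $(J,-J)$. Summing them out leaves a weight proportional to $\cosh(J(x_1+x_2))\cosh(J(x_1-x_2))=\cosh(2J)$, so they leave no trace in the samples. The second is computational. A noisy parity of $k$ bits can be encoded in an RBM whose degrees depend only on $k$. Under the standard conjecture on that problem, even learning the visible distribution takes time $n^{C}$ with $C$ growing in the degree.

Data often come from a system that evolves in time, and a line of work begun by Bresler, Gamarnik and Shah \cite{BGS18} learns graphical models from a trajectory of the Glauber dynamics. Gaitonde, Moitra and Mossel \cite{GMM25a} showed that trajectories remove the parity obstacle for fully observed models with higher-order interactions. These methods rely on seeing both ends of each edge that they recover. With hidden spins, the observed process is not even Markov. To our knowledge, the following question has remained open.
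\begin{center}
\emph{Can an Ising model with hidden spins be learned efficiently\\ from the trajectory of its visible spins?}
\end{center}
We answer it affirmatively for all RBMs satisfying the usual bounds on degrees and couplings, and for deeper models under a separation condition.

\subsection{Summary of contributions}

Our main result covers every model in which no two hidden spins are adjacent. We recover the graph exactly, and the parameters to any prescribed accuracy, up to the unavoidable relabelling and sign reversal of hidden spins. The observation time is $O(\log n)$ and the running time is $O(n^2\log n)$. This is the dependence on $n$ obtained in \cite{GMM25b} when nothing is hidden. Hidden spins may cancel in equilibrium and may be exact copies of one another, so the examples above are included.

Our second result allows edges between hidden spins. It gives the same guarantee when all spins are within bounded distance of the visible ones, the couplings at each vertex have separated absolute values, and a mild condition holds at visible vertices. The same argument shows that one spin determines a generic connected model. Finally, with no condition on the hidden graph beyond the usual bounds, we recover all direct interactions between visible spins and all visible pairs with a common neighbor.

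The method comes from the work of Mossel and Sridhar on network cascades \cite{MS24}. They observed that discrete derivatives of an observed process, taken over short windows, estimate its instantaneous rate and the jumps of that rate. In their setting the jumps reveal high-degree vertices, with no need for a likelihood. In ours, a flip of a hidden spin causes a jump in the flip rates of its visible neighbors. We recover the hidden spins from these jumps by alternating discrete derivatives with multiplications by visible spins.

\subsection{Related Work}

For independent samples, efficient algorithms with hidden spins need additional structure. Examples are well-separated hidden vertices \cite{BMS13}, large girth with correlation decay \cite{AV13}, and ferromagnetic or sign-consistent couplings \cite{BKM19,Goe20}. For RBMs with arbitrary signs, the algorithms of \cite{KM17,BB20,GKK20} learn the visible distribution or its dependency graph, with an exponent of $n$ that grows with the parameters of the model. They do not recover the hidden spins.

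Learning from Glauber dynamics was studied in \cite{BGS18,GM24,GMM25a} when all update attempts are seen, and recently for Gaussian models in \cite{SWMM26,TD26}. The closest work to ours is that of Gaitonde, Moitra and Mossel \cite{GMM25b}, who learn fully observed Ising models from spin flips alone. Their cycle statistics measure the product of the forward and backward flip rates of a spin, and they point out that this product loses the sign of the local field. We use the same product in \eqref{eq:square}. Kinetic Ising models with hidden spins have also been studied through mean-field approximations \cite{DR13}.

The second-derivative statistic of \cite{MS24} was extended to higher orders by Brandenberger, Mossel and Sridhar \cite{BMS25}. Mossel and Sridhar \cite{MS26} recover the dependencies among an observed subset of nodes of a Hawkes process, which is an analogue of Theorem~\ref{thm:visible}.

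We borrow three further ideas. Describing a partly observed chain by products of operators is classical \cite{FR86,Jae00}. Identifying a spin network outward from an accessible region appears in quantum tomography \cite{BM09}, where the graph is known in advance. The use of real algebraic geometry to pass from identifiability to polynomial accuracy follows Belkin and Sinha \cite{BS10}.

\subsection{Definitions and Main Results}

\paragraph{Notation.}
We write $\cN(i)$ for the set of neighbors of a vertex $i$, and $B(S,r)$ for the set of vertices within distance $r$ of a set $S$. For a spin configuration $x$, its restriction to $S$ is $x_S$, and $x^i$ is $x$ with spin $i$ reversed. The mean of a function $g$ under a measure $\nu$ is $\nu(g)$.

\paragraph{Ising models and Glauber dynamics.}
A \emph{model} $\theta$ consists of a finite graph, a nonzero coupling $J_{ij}=J_{ji}$ on each edge, and a field $b_i$ at each vertex. We put $J_{ij}=0$ on non-edges, and write $\theta[A]$ for the model induced on a vertex set $A$. The \emph{local field} and the \emph{flip rate} at $i$ are
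\[
F_i(x):=b_i+\sum_j J_{ij}x_j,\qquad c_i(x):=\frac{1-x_i\tanh F_i(x)}{2}=\frac{1}{1+e^{2x_iF_i(x)}}.
\]
In the Glauber dynamics $X(t)$, each vertex $i$ is updated at rate one, and an update sets its spin to $\pm1$ with probability $(1\pm\tanh F_i)/2$. The generator is
\[
Lg(x)=\sum_i c_i(x)\bigl(g(x^i)-g(x)\bigr),
\]
and $\{\cF_t\}$ denotes the natural filtration of the full process.

\begin{definition}
For $d\ge2$ and $0<\alpha\le\beta$, the class $\cM(d,\alpha,\beta)$ consists of the models with maximum degree at most $d$, with $\alpha\le|J_{ij}|\le\beta$ on every edge, and with $|b_i|\le\beta$ at every vertex.
\end{definition}

\paragraph{Learning with hidden spins.}
The vertex set is the disjoint union of a visible set $V=\{1,\dots,n\}$, with $n\ge2$, and a hidden set $H$ of unknown size. The learner sees $X_V(t)$ for $0\le t\le T$. In particular, updates that do not change a visible spin are not seen. The names and sign conventions of hidden spins cannot affect these data, which leads to the next definition.

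\begin{definition}
Two models whose vertex sets contain $S$ are \emph{$\epsilon$-close over $S$} if there are a graph isomorphism $\iota$ fixing each vertex of $S$, and signs $\sigma_i$ equal to $1$ on $S$, such that for all $i,j$,
\[
|J_{ij}-\sigma_i\sigma_jJ'_{\iota(i)\iota(j)}|\le\epsilon,\qquad |b_i-\sigma_ib'_{\iota(i)}|\le\epsilon .
\]
They are \emph{equivalent over $S$} if this holds with $\epsilon=0$.
\end{definition}

\paragraph{Recovering hidden spins.}
Our first theorem covers RBMs, and also allows edges between visible spins.

\begin{theorem}\label{thm:rbm}
For all $d,\alpha,\beta$ there are a constant $C$ and an algorithm with the following property. Let $\theta\in\cM(d,\alpha,\beta)$ have no edge inside $H$ and no isolated hidden vertex. Let $X(0)$ be arbitrary, let $\epsilon,\zeta\in(0,1/2)$, and put
\[
T=C\epsilon^{-C}\log(n/\zeta).
\]
Given $X_V$ on $[0,T]$, the algorithm performs at most $Cn^2T$ arithmetic operations. With probability at least $1-\zeta$, it outputs a model that is $\epsilon$-close to $\theta$ over $V$.
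\end{theorem}

To allow edges inside $H$, we impose the following condition.

\begin{assumption}\label{as:deep}
There are an integer $\ell\ge1$ and a number $\gamma>0$ such that:
\begin{enumerate}
\item[(i)] every vertex is within distance $\ell$ of $V$;
\item[(ii)] $\bigl||J_{ij}|-|J_{ij'}|\bigr|\ge\gamma$ whenever $j,j'$ are distinct neighbors of a vertex $i$;
\item[(iii)] every $u\in V$ either has a visible neighbor or satisfies $|F_u(x)+F_u(y)|\ge\gamma$ for all $x,y$.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:deep}
The conclusion of Theorem~\ref{thm:rbm} also holds for the models in $\cM(d,\alpha,\beta)$ that satisfy Assumption~\ref{as:deep}, with $C$ and the algorithm depending also on $\ell$ and $\gamma$.
\end{theorem}

If efficiency is not required, the depth can be arbitrary and one visible spin is enough.

\begin{theorem}\label{thm:one}
Let $\theta,\theta'$ be connected models with a common vertex $u$. Suppose that in $\theta$ the couplings at each vertex have distinct absolute values, and that $F_u(x)+F_u(y)\ne0$ for all $x,y$. Start the two dynamics from any initial distributions. If the trajectories of $u$ have the same law on some time interval of positive length, then $\theta$ and $\theta'$ are equivalent over $\{u\}$.
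\end{theorem}

On a given graph, the hypothesis on $\theta$ fails only on finitely many hyperplanes of parameters. The competitor $\theta'$ is an arbitrary connected model of any size.

The next result needs neither Assumption~\ref{as:deep} nor any restriction on the edges inside $H$.

\begin{theorem}\label{thm:visible}
For every $\theta\in\cM(d,\alpha,\beta)$, with the observation time, running time and success probability of Theorem~\ref{thm:rbm}, one can find a model that is $\epsilon$-close to $\theta[V]$ over $V$, together with the set of visible pairs that have a common neighbor in $\theta$.
\end{theorem}

Finally, the logarithmic observation time cannot be improved.

\begin{proposition}\label{prop:lower}
Let $\epsilon<\alpha$ and $T\le\frac14\log n$. For every estimator there are an RBM in $\cM(d,\alpha,\beta)$ and an initial state for which the output is $\epsilon$-close to the truth with probability $o(1)$ as $n\to\infty$.
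\end{proposition}

\subsection{Discussion and future work}

For one hidden layer, our results determine the order of the observation time in $n$, and give a running time whose exponent does not depend on the degree. Three questions are not resolved here.

\begin{itemize}
\item {\bf The constants.} The constant $C$ comes from a {\L}ojasiewicz inequality. We do not estimate it, and the algorithm as stated is not practical. What is the right dependence on $d$ and $\epsilon$?
\item {\bf Deep models with repeated couplings.} Theorem~\ref{thm:deep} does not cover a general hidden graph with all couplings equal. We do not know whether the hypotheses on $\theta$ in Theorem~\ref{thm:one} can be dropped.
\item {\bf Coarse sampling.} The algorithm reads a bounded number of snapshots per unit time, but their spacing must be a small constant. Does every fixed spacing suffice when spins are hidden?
\end{itemize}

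\section{Technical overview}

\subsection{Discrete derivatives of the visible trajectory}

A \emph{word over $S$} is a finite string of letters from $S\cup\{\partial\}$. For a window length $\delta>0$, we attach a statistic to each word by setting $Y_\emptyset(t):=1$ and
\begin{equation}\label{eq:Y}
Y_{uw}(t):=X_u(t)\,Y_w(t),\qquad Y_{\partial w}(t):=\frac{Y_w(t+\delta)-Y_w(t)}{\delta}.
\end{equation}
It is observable when $S\subseteq V$. A word also defines an operator, in which $\partial$ stands for $L$ and $u$ stands for multiplication by $x_u$. Applying this operator to the constant function $1$ gives a function $g_w$. Thus
\[
g_\emptyset=1,\qquad g_{uw}=x_ug_w,\qquad g_{\partial w}=Lg_w .
\]
The conditional mean of $Y_w(t)$ is $g_w(X(t))+O(\delta)$, uniformly in the size of the model. Hence the average
\[
\overline Y_w:=\frac1K\sum_{j=1}^KY_w(j)
\]
estimates the \emph{moment} $\widehat\nu(g_w)$, where $\widehat\nu$ is the empirical distribution of the full configurations $X(1),\dots,X(K)$. The measure $\widehat\nu$ is unknown and may be far from equilibrium. We use only that it gives substantial mass to every local configuration, and this is why no mixing assumption is needed.

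\subsection{From moments to hidden spins}

The first derivative of a visible spin measures $Lx_u=\tanh F_u-x_u$. The second derivative then measures
\[
L\tanh F_u=\sum_{a\in\cN(u)}c_a(x)\bigl(\tanh F_u(x^a)-\tanh F_u(x)\bigr),
\]
which records the jumps caused by the neighbors of $u$. The terms have both signs and can cancel, so longer words are needed.

We show that longer words determine the joint law of the local fields at any bounded set of visible vertices. The support of this law already detects common neighbors. Indeed, if nonadjacent vertices $u,v$ share a neighbor, then some combination of extreme values of $F_u$ and $F_v$ never occurs. This test involves only two spins, which explains the quadratic running time.

To separate the hidden neighbors of $u$, we use words that select an extreme value of $F_u$, at which all these neighbors have known values. The largest change of $F_u$ that $j$ derivatives can see is obtained by flipping the $j$ most strongly coupled neighbors. The corresponding moments are elementary symmetric polynomials in the data of those neighbors, and they determine the data even when neighbors coincide.

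These arguments prove that certain local features of the model are determined by the moments. The algorithm recovers them by fitting models of constant size. The fitting procedure is specified in Section~\ref{sec:analysis}.

\begin{algorithm}[Finding hidden spins from discrete derivatives]\label{alg}
The input is the visible trajectory and the output is a model.
\begin{enumerate}
\item For each pair $u,v\in V$, fit a small model to the averages $\overline Y_w$ of short words over $\{u,v\}$. Record whether $u,v$ are adjacent or have a common neighbor in it.
\item For each $u\in V$, let $S_u$ consist of $u$ and the vertices recorded with it. Fit a small model to the averages of short words over $S_u$, requiring that every neighbor of $u$ outside $S_u$ has all its neighbors in $S_u$.
\item From the fit for $u$, output $b_u$, the couplings $J_{uv}$ with $v\in S_u$ and $v>u$, and each vertex outside $S_u$ that is adjacent to $u$ and to no smaller vertex of $S_u$, with its field and couplings.
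\end{enumerate}
\end{algorithm}

\section{Preliminaries: Discrete derivatives along a trajectory}

In this section $\theta\in\cM(d,\alpha,\beta)$ is arbitrary. We first bound the bias of the statistics \eqref{eq:Y}.

\begin{lemma}\label{lem:bias}
Let $m\ge1$ and $\delta\le1/(8dm)$. For every word $w$ of length at most $m$ and every $t\ge0$,
\[
\bigl|\E[Y_w(t)\mid\cF_t]-g_w(X(t))\bigr|\le 8dm\,(4d)^m\,m!\,\delta .
\]
\end{lemma}

\begin{proof}
If a word has length $p$, then its function is a sum of functions that each depend on at most $pd$ spins, and whose supremum norms add up to at most $(2d)^pp!$. This follows by induction on $p$. Multiplication by $x_u$ adds at most one spin and preserves norms. If $f$ depends on at most $pd$ spins, then $Lf$ is a sum of at most $pd$ terms $c_i(x)(f(x^i)-f(x))$. Each of them depends on at most $(p+1)d$ spins and has norm at most $2\|f\|_\infty$.

By the Markov property and induction on the word, $\E[Y_w(t)\mid\cF_t]=g^\delta_w(X(t))$, where $g_w^\delta$ is defined like $g_w$ with $L$ replaced by
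\[
\frac{e^{\delta L}-I}{\delta}=\sum_{j\ge0}\frac{\delta^jL^{j+1}}{(j+1)!}.
\]
Expand each of the $q\le m$ occurrences of this operator, with indices $j_1,\dots,j_q$. The term with all indices zero is $g_w$. A term with $j_1+\dots+j_q=j$ involves a word of length at most $m+j$, and the coefficients of all such terms add up to at most $(m\delta)^j/j!$. Since $(m+j)!\le2^{m+j}m!\,j!$,
\[
\|g_w^\delta-g_w\|_\infty\le\sum_{j\ge1}\frac{(m\delta)^j}{j!}(2d)^{m+j}(m+j)!\le(4d)^mm!\sum_{j\ge1}(4dm\delta)^j .
\]
The last sum is at most $8dm\delta$.
\end{proof}

Fix positive integers $k,m$ and an accuracy $\eta\in(0,1)$, and set
\[
\delta:=\frac{\eta}{16dm(4d)^mm!},\qquad s:=k(d+1)^m,\qquad \rho:=(1-e^{-1})\,\frac{1-\tanh((d+1)\beta)}{2}.
\]
Note that $|B(S,m)|\le s$ whenever $|S|\le k$.

\begin{definition}
Let $\cE$ be the event that both of the following hold.
\begin{enumerate}
\item[(E1)] $|\overline Y_w-\widehat\nu(g_w)|\le\eta$ for every word $w$ over $V$ of length at most $m$.
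\item[(E2)] For every $S\subseteq V$ with $|S|\le k$, the marginal of $\widehat\nu$ on $B(S,m)$ gives mass at least $\rho^s/2$ to each configuration.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:event}
There is $C=C(d,\beta,k,m)$ such that $\mathbb P(\cE)\ge1-\zeta$ whenever $K\ge C\eta^{-2m-2}\log(n/\zeta)$, for every initial state.
\end{lemma}

\begin{proof}
As $m\delta\le1$, the variable $Y_w(j)$ is $\cF_{j+1}$-measurable, and $|Y_w(j)|\le(2/\delta)^m$. Its bias is at most $\eta/2$ by Lemma~\ref{lem:bias}. Azuma's inequality for the differences $Y_w(j)-\E[Y_w(j)\mid\cF_j]$ shows that (E1) fails for a given word with probability at most $2\exp(-K\eta^2(\delta/2)^{2m}/32)$. There are at most $(n+1)^{m+1}$ words.

For (E2), generate each update by comparing an independent uniform variable with $(1+\tanh F_i)/2$. Since $|F_i|\le(d+1)\beta$, this variable forces a prescribed spin value, whatever the neighbors are, with probability at least $(1-\tanh((d+1)\beta))/2$. So with probability at least $\rho$, a given vertex is updated in $(j-1,j]$ and its last update there forces the prescribed value. These events are independent across vertices and independent of the past. Each configuration on $B(S,m)$ therefore occurs at time $j$ with conditional probability at least $\rho^s$ given $\cF_{j-1}$. By Azuma's inequality, its empirical frequency is below $\rho^s/2$ with probability at most $\exp(-K\rho^{2s}/8)$. There are at most $(n+1)^k2^s$ choices of a set and a configuration, and a union bound finishes the proof.
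\end{proof}

\section{Analysis of Algorithm~\ref{alg}: Proofs of the main theorems}\label{sec:analysis}

Let $\theta,\theta'$ be models of maximum degree at most $d$ whose vertex sets contain $S$. Let $\nu,\nu'$ be strictly positive probability measures on their configurations. Primes mark the objects attached to $\theta'$. We say that $(\theta,\nu)$ and $(\theta',\nu')$ \emph{agree on $S$ to order $m$} if
\[
\nu(g_w)=\nu'(g_w')\qquad\text{for all words $w$ over $S$ of length at most $m$.}
\]
The set $S$ \emph{shields} a vertex $u\in S$ if every neighbor of $u$ outside $S$ has all its neighbors in $S$. The set $S$ is \emph{anchored} if every $u\in S$ either has a neighbor in $S$ or satisfies $F_u(x)+F_u(y)\ne0$ for all $x,y$.

The core of the paper is the following three identifiability statements. In each of them, we assume that $(\theta,\nu)$ and $(\theta',\nu')$ agree on $S$ to a sufficiently large order $m$. The required order depends only on $d$, on $|S|$ and, in Lemma~\ref{lem:deep}, on $r$.

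\begin{lemma}\label{lem:pair}
We have $\theta[S]=\theta'[S]$. If $S=\{u,v\}$, then $u$ and $v$ have a common neighbor in $\theta$ if and only if they have one in $\theta'$.
\end{lemma}

\begin{lemma}\label{lem:layer}
If $S$ shields $u$ in both models, then $\theta[S\cup\cN(u)]$ and $\theta'[S\cup\cN'(u)]$ are equivalent over $S$.
\end{lemma}

\begin{lemma}\label{lem:deep}
Let $r\ge0$. Suppose that in $\theta$ the set $S$ is anchored and the couplings at each vertex have distinct absolute values. Then $\theta[B(S,r)]$ and $\theta'[B'(S,r)]$ are equivalent over $S$.
\end{lemma}

They are proved in Sections~\ref{sec:fields}--\ref{sec:deep}. Here we make them quantitative and deduce the theorems.

\subsection{Local fits}

Each lemma gives a \emph{task} for a set $S\subseteq V$ with $|S|\le k$. A task consists of a hypothesis on the model and a \emph{target} to be recovered.
\begin{enumerate}
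\item[(A)] Here $|S|=2$ and there is no hypothesis. The target is $\theta[S]$, together with a bit recording whether the two vertices have a common neighbor.
\item[(B)] The hypothesis is that $S$ shields a given $u\in S$. The target is $\theta[S\cup\cN(u)]$.
\item[(C)] The hypothesis is that Assumption~\ref{as:deep}(ii) holds, and that every $u\in S$ either has a neighbor in $S$ or satisfies $|F_u(x)+F_u(y)|\ge\gamma$ for all $x,y$. The target is $\theta[B(S,r)]$.
\end{enumerate}
Given $k$ and $r$, fix $m\ge r+2$ large enough for all three lemmas and all $|S|\le k$. When task (C) is not used, take $r=0$. Constants in this section may depend on $d,\alpha,\beta,\gamma,k,r$.

Let $\cK'$ be the set of pairs $(\theta',\nu')$ in which $\theta'\in\cM(d,\alpha,\beta)$ has at most $s$ vertices, including $S$, and $\nu'$ gives mass at least $\rho^s/2$ to each configuration. Vertices outside $S$ are named from a fixed list of $s$ labels. In task (B) we also require that $S$ shields $u$ in $\theta'$. Once the graph and the signs of the couplings are fixed, the parameters $(J',b',\nu')$ range over a compact polytope. So $\cK'$ is a finite union of such \emph{pieces}, and we can list $C\eta^{-C}$ points that form an $\eta$-net of each piece. The \emph{fit} is a point of this list that minimizes
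\[
\max_w\bigl|\nu'(g'_w)-\overline Y_w\bigr|,
\]
where $w$ ranges over the words over $S$ of length at most $m$. Computing one fit takes $C(K+\eta^{-C})$ operations.

\begin{lemma}\label{lem:fit}
There is a constant $C$ such that the following holds for $\epsilon\in(0,1/2)$ and $\eta\le\epsilon^C/C$. On $\cE$, if $\theta$ satisfies the hypothesis of a task, then the target of the fit is $\epsilon$-close over $S$ to the target of $\theta$. In task (A), the bit is also correct.
\end{lemma}

\begin{proof}
Let $\cK\subseteq\cK'$ consist of the pairs that satisfy the hypothesis of the task. Let $\theta_0:=\theta[B(S,m)]$, and let $\nu_0$ be the marginal of $\widehat\nu$ on $B(S,m)$. The function of a word of length $p$ over $S$ depends only on spins in $B(S,p)$. Computing $g_w$ for a word of length at most $m$ therefore uses only rates at vertices of $B(S,m-1)$, and these are the same in $\theta_0$ and $\theta$. Hence $(\theta_0,\nu_0)$ and $(\theta,\widehat\nu)$ have the same moments over $S$ to order $m$. The model $\theta_0$ inherits the hypothesis and the target of $\theta$. By (E2), $(\theta_0,\nu_0)\in\cK$.

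For a point of $\cK\times\cK'$, let $f$ be the largest difference between corresponding moments of order at most $m$. Moments are Lipschitz on each piece. By (E1), some point of the net has all its moments within $C\eta$ of the averages $\overline Y_w$, and so the fit does too. Thus $f\le C\eta$ at the point formed by $(\theta_0,\nu_0)$ and the fit.

Now use the coordinates $e^{J_{ij}}$, $e^{b_i}$ and the masses of the measure. In these coordinates each piece of $\cK'$, and its intersection with $\cK$, is compact and semialgebraic. The flip rates are rational functions with nonvanishing denominators. So $f$ is continuous and semialgebraic on each product of two pieces.

On such a product, define $\Delta:=1$ if the graphs of the two targets have no isomorphism fixing $S$ pointwise, or if the bits in task (A) differ. Otherwise let $\Delta$ be the minimum, over such isomorphisms $\iota$ and over signs $\sigma$ equal to $1$ on $S$, of the largest of the numbers
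\[
\bigl|e^{J_{ij}}-e^{\sigma_i\sigma_jJ'_{\iota(i)\iota(j)}}\bigr|,\qquad\bigl|e^{b_i}-e^{\sigma_ib'_{\iota(i)}}\bigr|,
\]
with $i,j$ in the target. This function is also continuous and semialgebraic. By Lemma~\ref{lem:pair}, \ref{lem:layer} or \ref{lem:deep}, according to the task, $\Delta$ vanishes wherever $f$ does.

The {\L}ojasiewicz inequality \cite[Corollary 2.6.7]{BCR98} states that if $f,\Delta$ are continuous semialgebraic functions on a compact semialgebraic set and $f^{-1}(0)\subseteq\Delta^{-1}(0)$, then $|\Delta|^N\le C|f|$ for some integer $N\ge1$ and some $C$. There are finitely many products of pieces, so the fit satisfies $\Delta\le(C\eta)^{1/N}$ with uniform constants. For $\eta\le\epsilon^C/C$ with $C$ large, this gives $\Delta<\epsilon e^{-\beta}<1$. All parameters lie in $[-\beta,\beta]$, so the targets are $\epsilon$-close and the bit is correct.
\end{proof}

\subsection{Assembling the fits}

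In the next three proofs we take $\eta=\epsilon^C/C$ and choose $K=T-1$ as in Lemma~\ref{lem:event}, increasing it if necessary so that one fit costs $O(K)$ operations. We work on $\cE$, which has probability at least $1-\zeta$. Each algorithm makes $O(n^2)$ fits, so the observation and running times are as claimed.

\begin{proof}[Proof of Theorem~\ref{thm:visible}]
Take $k=2$ and perform task (A) for every visible pair. By Lemma~\ref{lem:fit}, this gives every edge and parameter of $\theta[V]$, and every pair with a common neighbor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rbm}]
Take $k=1+d^2$ and run Algorithm~\ref{alg}, using task (A) in step 1 and task (B) in step 2. Step 1 finds $S_u=V\cap B(u,2)$, which has at most $k$ elements. A neighbor of $u$ outside $S_u$ is hidden, so its own neighbors are visible and within distance two of $u$. Thus $S_u$ shields $u$. By Lemma~\ref{lem:fit}, step 2 recovers $\theta[S_u\cup\cN(u)]$ to accuracy $\epsilon$. In particular, it recovers each hidden neighbor of $u$ with its exact neighborhood.

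Each hidden vertex has a unique smallest neighbor, so step 3 outputs it exactly once. No two hidden vertices are adjacent, so the names and signs chosen in different fits cannot conflict. The output is therefore $\epsilon$-close to $\theta$ over $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deep}]
After changing $C$, we may assume that $\epsilon<\min\{\alpha,\gamma/2\}$. Put $r=2\ell+1$ and $k=2(d+1)^{r+1}$. For $v\in V$, let $v^+$ consist of $v$ and its visible neighbors. Task (A) finds these sets. By Assumption~\ref{as:deep}, every union of them satisfies the hypothesis of task (C). Performing that task on $u^+\cup v^+$ decides whether $\dist(u,v)\le r$. Then, for each $u\in V$, perform task (C) on
\[
S_u:=\bigcup\{v^+: v\in V,\ \dist(u,v)\le r\}.
\]
This recovers $\theta[B(S_u,r)]$ to accuracy $\epsilon$ over $S_u$.

It remains to name and orient the hidden vertices consistently across fits. The \emph{rank} of a step $i\to j$ is the position of $|J_{ij}|$ among the absolute couplings at $i$. For a hidden vertex $a$, consider the shortest paths from $V$ to $a$. Choose the one whose starting vertex and sequence of ranks are lexicographically least, and call these data the \emph{address} of $a$. The address determines $a$. Orient $a$ so that the product of the couplings along this path is positive. Reversing $a$ changes the sign of this product, and reversing any other hidden spin does not, so the orientation is well defined.

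Suppose that $\dist(u,a)\le\ell+1$. Every shortest path from $V$ to $a$ has length at most $\ell$, so it starts in $S_u$. Its vertices and all their neighbors lie in $B(S_u,r)$. The fit for $u$ has the correct ranks along these paths because $\epsilon<\gamma/2$, and the correct signs up to spin reversals because $\epsilon<\alpha$. It also shows that $a$ is hidden, since all visible vertices of $B(u,r)$ lie in $S_u$. So the fit for $u$ gives the address and orientation of $a$. Every vertex and every edge lies in $B(u,\ell+1)$ for some $u\in V$. Taking each parameter from one such fit gives a model that is $\epsilon$-close to $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Choose $t>0$ in the interior of the interval, and let $\nu,\nu'$ be the laws of the two full configurations at time $t$. They are strictly positive. By Lemma~\ref{lem:bias}, $\nu(g_w)=\lim_{\delta\to0}\E Y_w(t)$, and likewise in $\theta'$. Hence the two pairs agree on $\{u\}$ to every order. Apply Lemma~\ref{lem:deep} with $d$ at least both maximum degrees and $r$ at least both diameters.
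\end{proof}

\section{Measuring local fields: Proof of Lemma~\ref{lem:pair}}\label{sec:fields}

We first set up the language used in all three identifiability proofs. A pair of operators, one for each model, is \emph{matched} if a single linear combination of words over $S$ evaluates to the first in $\theta$ and to the second in $\theta'$. The coefficients may depend on both models. A pair of functions is a \emph{matched function} if it is obtained by applying a matched pair of operators to $1$. It is a \emph{matched multiplier} if the pair of operators of multiplication by these functions is matched. When both members of a pair are given by the same formula, we name only the first. We use three rules.
\begin{enumerate}
\item[(M1)] Linear combinations and products of matched operators are matched. A matched operator takes matched functions to matched functions.
\item[(M2)] If $f$ is a matched multiplier, then so is $\psi(f)$ for every $\psi:\R\to\R$. Indeed, $\psi$ agrees with a polynomial on the union of the finite ranges of $f$ and $f'$.
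\item[(M3)] If $g$ is a matched function, then $\nu(g)=\nu'(g')$. In particular, if $g,g'\ge0$, then $g$ vanishes identically if and only if $g'$ does.
\end{enumerate}
Rule (M3) requires the words involved to have length at most $m$. Each construction below takes a bounded number of steps, and applies (M2) only to functions of a bounded number of spins. Here the bounds depend only on $d$, $|S|$ and $r$. All word lengths are therefore bounded in the same sense, and we take $m$ larger than all of them.

Renaming or reversing spins outside $S$ in either model, and transforming the measure accordingly, changes no moment. We do this freely.

Let $R_ig(x):=c_i(x)g(x^i)$ and $D:=\sum_ic_i$, so that $L=\sum_iR_i-D$. For $u\in S$, multiplication by $x_u$ anticommutes with $R_u$ and commutes with all the other terms. Hence
\[
R_u=\tfrac12(L-x_uLx_u)
\]
is matched. For every vertex $i$, the operator $R_i^2$ is multiplication by
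\begin{equation}\label{eq:square}
c_i(x)\,c_i(x^i)=\frac{1}{4\cosh^2F_i(x)} .
\end{equation}
By (M2), $|F_u|$ is a matched multiplier for each $u\in S$. The next lemma restores the sign. Write
\[
Z_u:=\sum_{a\notin S}J_{ua}x_a,\qquad Z:=(Z_u)_{u\in S}.
\]

\begin{lemma}\label{lem:fields}
The following statements hold.
\begin{enumerate}
\item[(a)] We have $\theta[S]=\theta'[S]$, and $F_u,F_u'$ have the same range for each $u\in S$.
\item[(b)] For every $\varphi:\R^S\to\R$, the function $\varphi(Z)$ is matched. In particular, $Z$ and $Z'$ have the same range.
\item[(c)] If $S$ is anchored in $\theta$, then $F_u$ is a matched multiplier for each $u\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $u\in S$ and put $\tau:=\tanh F_u$. Let $g$ be a matched function that does not depend on $x_S$ in either model. Then $R_ug=c_ug$, so $\tau g=x_u(g-2R_ug)$ is matched. Since $\tau^2$ is a matched multiplier, $p(\tau)g$ is matched for every polynomial $p$. The indicators $\one\{x_S=y\}$ are matched multipliers. Interpolating on the ranges of $\tau$ and $\tau'$ for each $y$, we find that
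\begin{equation}\label{eq:times}
\psi(x_S,F_u)\,g\quad\text{is a matched function for every function }\psi .
\end{equation}

Take $g=1$. By (M3), $(x_S,F_u)$ and $(x_S,F'_u)$ have the same range. Given $x_S=y$, the midpoint of the largest and smallest values of $F_u$ is $b_u+\sum_{v\in S}J_{uv}y_v$. This affine function of $y$ is therefore the same in both models, which proves (a).

By (a), $Z_u$ is the same function of $(x_S,F_u)$ in both models. So \eqref{eq:times} shows that $\psi(Z_u)g$ is matched, and this function again does not depend on $x_S$. Treating the vertices of $S$ in turn shows that every product $\prod_{u\in S}\psi_u(Z_u)$ is matched. On the finite ranges of $Z$ and $Z'$, every $\varphi$ is a linear combination of such products. With (M3), this proves (b).

For (c), suppose first that $F_u(x)+F_u(y)$ never vanishes. Then on the common range of $F_u$ and $F_u'$, a number is determined by its absolute value, and (M2) applies. Otherwise $u$ has a neighbor $v\in S$. The operator $R_vF_u^2R_v$ is multiplication by $c_v(x)c_v(x^v)F_u(x^v)^2$. By \eqref{eq:square} and (M2) we may divide by the first two factors, so $F_u(x^v)^2$ is a matched multiplier. Finally, $F_u(x^v)=F_u(x)-2J_{uv}x_v$ gives
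\[
F_u(x)=\frac{x_v\bigl(F_u(x)^2-F_u(x^v)^2+4J_{uv}^2\bigr)}{4J_{uv}},
\]
and $J_{uv}=J'_{uv}\neq0$ by (a).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
The first claim is Lemma~\ref{lem:fields}(a). Let $S=\{u,v\}$. Since $\max(Z_u\pm Z_v)=\sum_{a\notin S}|J_{ua}\pm J_{va}|$, we have
\[
\max Z_u+\max Z_v-\frac{\max(Z_u+Z_v)+\max(Z_u-Z_v)}2=\sum_{a\notin S}\min\{|J_{ua}|,|J_{va}|\}.
\]
The left side is the same in both models by Lemma~\ref{lem:fields}(b). The right side is positive exactly when $u$ and $v$ have a common neighbor.
\end{proof}

\section{One hidden layer: Proof of Lemma~\ref{lem:layer}}\label{sec:layer}

Put $\Lambda:=\cN(u)\setminus S$. Reverse spins so that $J_{ua}>0$ for all $a\in\Lambda$, and do the same in $\theta'$. Since $S$ shields $u$, the field $F_a$ of each $a\in\Lambda$ depends only on $x_S$. Write $J_a:=(J_{av})_{v\in S}$. We know that $\theta[S]=\theta'[S]$, so it suffices to prove that the multiset $\{(b_a,J_a):a\in\Lambda\}$ is the same in both models.

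By Lemma~\ref{lem:fields}(b), $Z_u$ and $Z'_u$ have the same range. In particular, they have the same maximum $M=\sum_{a\in\Lambda}J_{ua}$. The range has one element if $\Lambda$ is empty, two if $|\Lambda|=1$, and at least three otherwise. So both models fall in the same one of these cases.

The empty case is trivial. If $\Lambda=\{a\}$, then
\[
\one\{x_S=y\}\,(L+I)Z_u=M\tanh F_a(y)\,\one\{x_S=y\}
\]
is a matched function for each $y$. By (M3), the affine function $F_a$ is the same in both models, as required.

For the rest of the section we assume that $|\Lambda|,|\Lambda'|\ge2$.

\subsection{Selecting an extreme configuration}

\begin{lemma}\label{lem:extreme}
There are $y\in\{\pm1\}^S$ and $\sigma\in\{\pm1\}$ such that
\[
P:=\one\{x_S=y\text{ and }x_a=\sigma\text{ for all }a\in\Lambda\}
\]
is a matched multiplier.
\end{lemma}

\begin{proof}
Write $F_u=h(x_S)+Z_u$, where the affine function $h$ is the same in both models. Suppose that $h(y)\ne0$ for some $y$, and let $\sigma:=\sign h(y)$. Then $P=\one\{x_S=y,\ |F_u|=|h(y)|+M\}$, which is a matched multiplier.

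Otherwise $b_u=0$, $\cN(u)=\Lambda$ and $F_u=Z_u$. The function $Q:=\one\{|F_u|=M\}$ is a matched multiplier, and it indicates that all spins of $\Lambda$ are equal. To tell the two possible values apart, consider the matched operator
\[
W:=x_u\,Q\,(LR_u-R_uL)\,Q\,R_u .
\]
If $i\notin\Lambda$, then $R_i$ commutes with $R_u$. If $i\in\Lambda$, then $QR_iQ=0$ because $|\Lambda|\ge2$. As $Q$ commutes with $R_u$, only the term $-D$ of $L$ contributes to $W$. Since $R_uD-DR_u=(D(x^u)-D(x))R_u$, identity \eqref{eq:square} shows that $W$ is multiplication by
\[
\frac{Q(x)\,x_u\,(D(x^u)-D(x))}{4\cosh^2F_u(x)} .
\]
Only the rates at $u$ and at its neighbors depend on $x_u$, so
\[
x_u\bigl(D(x^u)-D(x)\bigr)=\tanh Z_u+\frac12\sum_{a\in\Lambda}x_a\cdot x_u\bigl(\tanh F_a(x)-\tanh F_a(x^u)\bigr).
\]
Each factor $x_u(\tanh F_a(x)-\tanh F_a(x^u))$ is positive, because $J_{ua}>0$. Thus, where $Q=1$, every term has the sign of the common value of the spins in $\Lambda$. The multiplier $W$ is therefore positive exactly when all these spins equal $1$. It depends only on spins in $S\cup\Lambda$, and the same computation holds in $\theta'$. Rule (M2) proves the lemma with $\sigma=1$ and any $y$.
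\end{proof}

\subsection{Reading off the hidden neighbors}

Fix $P,y,\sigma$ as in Lemma~\ref{lem:extreme}. For $t\in\R$ and $z\in\R^S$, the function
\[
\varphi_{t,z}:=\one\{\sigma Z_u=M-2t\}\,e^{z\cdot Z}
\]
is matched by Lemma~\ref{lem:fields}(b). Hence so is $PL^j\varphi_{t,z}$ for $0\le j\le d$.

For $0\le j\le|\Lambda|$, let $t_j$ be the sum of the $j$ largest couplings $J_{ua}$ with $a\in\Lambda$. Define
\[
q_a(z):=\frac{1-\sigma\tanh F_a(y)}{2}\,e^{-2\sigma z\cdot J_a},\qquad E_j(z):=\sum_{A}\ \prod_{a\in A}q_a(z),
\]
where $A$ ranges over the subsets of $\Lambda$ with $|A|=j$ and $\sum_{a\in A}J_{ua}=t_j$. All these quantities are positive. We claim that, for $0\le j\le|\Lambda|$,
\begin{equation}\label{eq:leading}
PL^j\varphi_{t,z}=
\begin{cases}
0,& t>t_j,\\
j!\,E_j(z)\,P\,e^{z\cdot Z},& t=t_j .
\end{cases}
\end{equation}

To see this, take $x$ with $P(x)=1$. Expand $L^j\varphi_{t,z}(x)$ as a sum over paths of $j$ steps from $x$, where each step flips one spin or stays in place. A path contributes only if the set $A$ of spins of $\Lambda$ that end at $-\sigma$ satisfies $\sum_{a\in A}J_{ua}=t$. Since $|A|\le j$, this is impossible when $t>t_j$. When $t=t_j$, it forces $|A|=j$, so every step flips a new spin of $\Lambda$. Then $x_S=y$ throughout, and the flip of $a$ has rate $(1-\sigma\tanh F_a(y))/2$ and changes $Z$ by $-2\sigma J_a$. Each admissible set can be flipped in $j!$ orders, which proves \eqref{eq:leading}.

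Let $j\le\min\{|\Lambda|,|\Lambda'|\}$. By \eqref{eq:leading}, $t_j$ is the largest $t$ with $\nu(PL^j\varphi_{t,0})\ne0$. So $t_j=t'_j$ by (M3). Both sequences increase strictly and end at $M$. It follows that $|\Lambda|=|\Lambda'|$, and that the sorted lists of couplings $J_{ua}$ coincide. Next, $\nu(Pe^{z\cdot Z})$ is positive and is the same in both models. Applying (M3) to \eqref{eq:leading} with $t=t_j$ gives
\[
E_j(z)=E'_j(z)\qquad\text{for all $j$ and $z$.}
\]

Let $\Gamma\subseteq\Lambda$ be a maximal set of vertices with the same coupling to $u$, and let $\Gamma'\subseteq\Lambda'$ be the set with that coupling in $\theta'$. Suppose that exactly $i$ vertices of $\Lambda$ have a larger coupling. For $0\le j\le|\Gamma|$, the sets counted in $E_{i+j}$ consist of those $i$ vertices and any $j$ vertices of $\Gamma$. Therefore, as polynomials in $\xi$,
\[
\prod_{a\in\Gamma}\bigl(1+\xi q_a(z)\bigr)=\sum_{j=0}^{|\Gamma|}\xi^j\,\frac{E_{i+j}(z)}{E_i(z)}=\prod_{a\in\Gamma'}\bigl(1+\xi q'_a(z)\bigr).
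\]
So for every $z$ there is a bijection $\iota:\Gamma\to\Gamma'$ with $\log q_a(z)=\log q'_{\iota(a)}(z)$ for all $a\in\Gamma$. For a fixed $\iota$, these equations define an affine subspace of $\R^S$, possibly empty. Finitely many proper affine subspaces cannot cover $\R^S$, so a single bijection works for all $z$.

Comparing slopes gives $J_a=J'_{\iota(a)}$. Comparing values at $z=0$ gives $F_a(y)=F'_{\iota(a)}(y)$, and hence $b_a=b'_{\iota(a)}$. Repeating this for every $\Gamma$ proves Lemma~\ref{lem:layer}. \qed

\section{Many hidden layers: Proof of Lemma~\ref{lem:deep}}\label{sec:deep}

We use induction on $r$. The case $r=0$ is Lemma~\ref{lem:fields}(a). For the inductive step, we show that the neighbors of $S$ can be treated as if they were visible.

Let $u\in S$ and $\kappa>0$. By Lemma~\ref{lem:fields}(c), the operators
\[
A^{\pm}_\kappa:=\sum_t\one\{F_u=t\}\,L\,\one\{F_u=t\pm2\kappa\}
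\]
are matched, where $t$ runs over the common range of $F_u$ and $F'_u$. They retain exactly the flips that change $F_u$ by $\pm2\kappa$. That is,
\[
A_\kappa^{\pm}=\sum_{a:\,|J_{ua}|=\kappa}\one\{\pm J_{ua}x_a<0\}\,R_a .
\]
The functions $A_\kappa^-1$ and $(A_\kappa^-)^21$ are nonnegative. The first is not identically zero exactly when $u$ has a neighbor with absolute coupling $\kappa$. The second is not identically zero exactly when $u$ has at least two such neighbors. By (M3), the absolute couplings at $u$ are therefore distinct in $\theta'$ as well, and they take the same values as in $\theta$.

Let $a$ and $a'$ be the neighbors of $u$ with absolute coupling $\kappa$ in the two models. By \eqref{eq:square}, the operator $A_\kappa^-A_\kappa^+$ is multiplication by
\[
\frac{\one\{J_{ua}x_a>0\}}{4\cosh^2F_a(x)},
\]
which depends on at most $d+1$ spins. By (M2), the pair $\bigl(\sign(J_{ua})x_a,\ \sign(J'_{ua'})x_{a'}\bigr)$ is a matched multiplier.

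We have shown that every spin in $B(S,1)$ forms a matched multiplier with a signed spin in $B'(S,1)$, and conversely. The partner and the sign are unique. Indeed, if $(x_a,\sigma_1x_i)$ and $(x_a,\sigma_2x_j)$ are both matched multipliers, then so is $(0,(\sigma_1x_i-\sigma_2x_j)^2)$, and (M3) forces $i=j$ and $\sigma_1=\sigma_2$. The same holds with the models exchanged. We thus obtain a signed bijection from $B(S,1)$ to $B'(S,1)$. It is the identity on $S$, with positive signs, since each spin of $S$ is matched with itself.

Rename and reverse spins of $\theta'$ outside $S$ according to this bijection. Now $S_1:=B(S,1)$ is the same set in both models, and $x_i$ is a matched multiplier for every $i\in S_1$. By (M1), every word over $S_1$ is matched, at the cost of a bounded factor in its length. So if $m$ is large enough, the two pairs agree on $S_1$ to the order required for radius $r-1$. The set $S_1$ is anchored in $\theta$, since $S$ is anchored and every new vertex has a neighbor in $S$. Finally, $B(S_1,r-1)=B(S,r)$ in both models. The inductive hypothesis for $S_1$ completes the proof. \qed

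\section{Proof of Proposition~\ref{prop:lower}}

Split $V$ into $\lfloor n/2\rfloor$ pairs, leaving any remaining vertex isolated. Join each pair $u,v$ to its own hidden vertex $a$, with $J_{ua}=\alpha$ and $J_{av}=\pm\alpha$. Choose the signs independently and uniformly, set all fields to zero, and start with all spins equal to $1$. Since $\epsilon<\alpha$, an $\epsilon$-close model reveals the sign of $J_{ua}J_{av}$ for every pair.

Under either sign, neither spin of a pair is updated during $[0,T]$ with probability $e^{-2T}$. Both laws of the pair's trajectory thus give mass at least $e^{-2T}$ to the constant path. The Bayes error for that pair's sign is therefore at least $e^{-2T}/2\ge1/(2\sqrt n)$. The pairs are independent, so any estimator finds all the signs with probability at most
\[
\Bigl(1-\frac1{2\sqrt n}\Bigr)^{\lfloor n/2\rfloor}=o(1).
\]
The same bound then holds for some fixed choice of signs. \qed

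\end{document}
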